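\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\oP}{o_{\mathrm P}}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\Wt}{\widetilde W_n}
\newcommand{\one}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{Testing spherical location in high dimensions\\ beyond the Fisher--von Mises--Langevin model\\[2mm]
\large Power envelopes and the optimality range of the Watson test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing that the axis of a rotationally symmetric distribution on the unit sphere of $\mathbb R^p$ is a given one, when $p$ diverges at an arbitrary rate with the sample size $n$. Paindaveine and Verdebout proved local asymptotic normality (LAN) of the invariant model for Fisher--von Mises--Langevin (FvML) distributions, and conjectured that the resulting optimality of the Watson test extends to other distributions, at least under low concentration. We prove LAN for arbitrary rotationally symmetric distributions under one moment condition on the single-observation log-likelihood ratio. The condition involves no smoothness and its order cannot be improved. We obtain the power envelope and a necessary and sufficient condition for the Watson test to attain it. For densities proportional to $f(\kappa x'\theta)$ with $f$ unspecified, the conjecture holds if $\kappa=o(\sqrt p)$, and it fails for every non-exponential $f$ in a broad class if $\kappa\asymp\sqrt p$. When $f$ is specified, a second threshold appears at $\kappa\asymp(np)^{1/4}$. A test with data-driven weights recovers the loss at $\kappa\asymp\sqrt p$. In the FvML case, we remove the constraint $p=o(n^2)$ from the known optimality results.
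\end{abstract}

\section{Introduction}

A random vector $X$ on the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$ is rotationally symmetric about $\theta\in\mathcal S^{p-1}$ if its law is preserved by every orthogonal map that fixes $\theta$. This law is determined by $\theta$ and the distribution $F$ of $X'\theta$, and we denote it by $\Rot(\theta,F)$. The usual submodels have densities proportional to
\begin{equation}\label{model}
x\mapsto f(\kappa\,x'\theta),
\end{equation}
with a concentration $\kappa>0$ and a nondecreasing angular function $f$. The choice $f=\exp$ gives the Fisher--von Mises--Langevin (FvML) distributions.

We study the problem of testing $\mathcal H_0:\theta=\theta_0$ from a random sample $X_1,\dots,X_n$. Put $d=p-1$, fix $\alpha\in(0,1/2)$, and let $z_\alpha=\Phi^{-1}(1-\alpha)$, with $\Phi$ the standard normal distribution function. The high-dimensional form of the Watson test \cite{Wat} rejects when
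\[
\Wt:=\frac{W_n-d}{\sqrt{2d}}>z_\alpha,
\qquad\text{where}\quad
W_n:=\frac{d\,\|\sum_i (I_p-\theta_0\theta_0')X_i\|^2}{\sum_i\{1-(X_i'\theta_0)^2\}}.
\]

For fixed $p$, the optimality of this test in the model \eqref{model} was studied in \cite{PV17} as $\kappa\to0$ and in \cite{PV20b} as $\kappa\to\infty$. Its validity when $p=p_n\to\infty$ was shown in \cite{LPV}. The closest work to ours is that of Paindaveine and Verdebout \cite{PV}. For FvML distributions, they reduced the problem by invariance and proved local asymptotic normality (LAN), distinguishing seven concentration regimes. They deduced that the Watson test is optimal under unspecified $\kappa$, subject to a constraint such as $p_n=o(n^2)$ in two regimes, and only for small values of the local parameter in a third. Outside the FvML model they computed the local powers of the test, but left its optimality as a conjecture, put forward at least for low concentration \cite[Section 5]{PV}. For the related problem of testing uniformity, optimality results and detection rates are available against FvML and a few other parametric alternatives; see \cite{CPV,JP} and the recent account in \cite{Pham}. We know of no high-dimensional power bound for the location problem outside the FvML model.

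This leaves three questions. What is the best achievable power under a general rotationally symmetric law? When does the Watson test achieve it? When it does not, can the loss be recovered without knowing the law? Our answers allow $p_n$ to diverge at any rate.
\begin{itemize}
\item[(a)] The invariant model is LAN for arbitrary sequences $(F_n)$ under one moment condition, whose order is sharp. The central sequence is a weighted Watson statistic, and the efficiency of the Watson test is the squared cosine between its weights and the optimal ones (Theorems \ref{thLAN} and \ref{thEnv}).
\item[(b)] In the FvML model with unspecified $\kappa$, the Watson test is optimal over the whole hemisphere centred at $\theta_0$, with no condition linking $n$, $p_n$ and $\kappa_n$ (Theorem \ref{thFvML}).
\item[(c)] In the model \eqref{model} with $f$ unspecified, the conjecture of \cite{PV} is true for $\kappa_n=o(\sqrt{p_n})$ and false for $\kappa_n\asymp\sqrt{p_n}$. With $f$ specified, the LAN result of \cite{PV} extends to $\kappa_n=o(\sqrt{p_n})$, and optimality under unspecified $\kappa$ has a second threshold at $(np_n)^{1/4}$ (Theorems \ref{thAng} and \ref{thKnown}).
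\item[(d)] One data-driven test is locally optimal whenever the Watson test has efficiency one, and also for $\kappa_n\asymp\sqrt{p_n}$ (Theorem \ref{thAdapt}).
\end{itemize}

In the FvML case the invariant likelihood is expressed through a Bessel function, which is expanded in \cite{PV}. In general there is no such formula. We condition on the projections $X_i'\theta_0$ and bound a truncated second moment instead. Truncated second moments are a standard tool in detection problems \cite{IS,PWBM,JP}. The passage from a sharp second moment bound to an expansion of the likelihood ratio follows the idea of \cite{Janson}, used for spiked matrices in \cite{BM}. The new ingredient is a bound that requires only two moments of the \emph{log}-likelihood ratio. Two other precedents should be mentioned. Weighted sign statistics were optimized within their class, for Euclidean location, in \cite{FLM}. The gain from using the score function under non-Gaussian noise is known for spiked Wigner matrices \cite{PWBM,CLL}.

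Section \ref{secLAN} gives the general LAN result and the power envelope. Section \ref{secWat} determines when the Watson test is optimal. Section \ref{secAd} presents the data-driven test, and Section \ref{secSum} summarizes the results. All proofs are in the appendix.

\section{Invariance and local asymptotic normality}\label{secLAN}

Throughout, $d=p_n-1\to\infty$ as $n\to\infty$, and we often omit the index $n$. The law of a sample of size $n$ from $\Rot(\theta,F)$ is $\Prob^{(n)}_{\theta,F}$. We fix a sequence of alternatives $\Rot(\theta_n,F_n)$ and write
\[
\theta_n=\theta_0\cos\delta_n+v\sin\delta_n,\qquad \delta_n\in[0,\pi],\quad v'\theta_0=0,\quad \|v\|=1 .
\]
Expectations are under this alternative unless stated otherwise.

\subsection{Reduction through invariance and conditioning}

Write $X=U\theta_0+VS$, where $U=X'\theta_0$, $V=\sqrt{1-U^2}$, and $S$ lies on the unit sphere of $\theta_0^\perp$, which we identify with $\mathcal S^{d-1}$. If $V=0$, we draw $S$ uniformly. Put
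\[
Y=\sqrt d\,U,\qquad \eta=\sqrt d\,S'v,
\]
and let $\gamma$ be the law of $\eta$ when $S$ is uniform. Under the null hypothesis, $S$ is uniform and independent of $U$.

Let $\bar F_n$ be the law of $U$ under the alternative, and let $\bar\Prob_n=\Prob^{(n)}_{\theta_0,\bar F_n}$. This null law will turn out to be least favourable. Let $q(u,\cdot)$ be the density, with respect to $\gamma$, of $\eta$ given $U=u$ under the alternative. Then
\[
\ell_n:=\log q(U,\eta)=\log\frac{d\,\Rot(\theta_n,F_n)}{d\,\Rot(\theta_0,\bar F_n)}(X).
\]

As in \cite{PV}, we use invariance under the orthogonal maps that fix $\theta_0$. Averaging $\Prob^{(n)}_{\theta_n,F_n}$ over this group amounts to drawing $v$ uniformly. The resulting mixture $\mathrm Q_n$ has likelihood ratio
\begin{equation}\label{Ln}
L_n:=\frac{d\mathrm Q_n}{d\bar\Prob_n}=\int_{\mathcal S^{d-1}}\prod_{i=1}^n q(U_i,\sqrt d\,S_i'v)\,dv,
\end{equation}
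where $dv$ is the uniform probability measure.

The \emph{power} of a test will mean its rejection probability under $\mathrm Q_n$. For invariant tests, this is the usual power at $(\theta_n,F_n)$. For other tests, it is at least the smallest power over the directions $v$, so that our upper bounds are also maximin bounds. A test has \emph{asymptotic level $\alpha$} over a family of null laws if its largest rejection probability over the family is at most $\alpha+o(1)$. It is \emph{optimal} if, in addition, the power of any other such test exceeds its own by at most $o(1)$. Unless stated otherwise, the null family consists of all laws $\Rot(\theta_0,G)$.

For weights $w=(w_1,\dots,w_n)$ that depend only on $U_1,\dots,U_n$, define
\[
T_n(w)=\frac{\sqrt d}{s_w}\sum_{i<j}w_iw_jS_i'S_j,\qquad s_w^2=\sum_{i<j}w_i^2w_j^2,
\]
with $T_n(w)=0$ if $s_w=0$. By Lemma \ref{lemCLT}, the test $T_n(w)>z_\alpha$ has asymptotic level $\alpha$, whatever the weights. The Watson statistic corresponds to $w_i=V_i$:
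\begin{equation}\label{WT}
\Wt=T_n(V)\Big\{1-\sum_iV_i^4\Big/\Big(\sum_iV_i^2\Big)^2\Big\}^{1/2}.
\end{equation}

\subsection{Expansion of the invariant likelihood ratio}

Our only distributional assumption is that $q$ exists and that
\begin{equation}\tag{A}\label{A}
nD_n=o(p_n),\qquad\text{where } D_n:=\E[\ell_n+\ell_n^2].
\end{equation}
This leaves much room: under the local alternatives of \cite{PV}, Proposition \ref{propFisher} below gives $nD_n=O(\sqrt{p_n}+p_n/n)$. Define
\[
\mu=\mu(U)=\E[\eta\mid U],\qquad \sigma_n=\frac{n\,\E[\mu^2]}{\sqrt{2d}},\qquad \Delta_n=T_n\big(\mu(U_1),\dots,\mu(U_n)\big).
\]

\begin{theorem}\label{thLAN}
Let $p_n\to\infty$, and let $(\theta_n,F_n)$ be any sequence satisfying \eqref{A} and $\sigma_n=O(1)$. Then, under $\bar\Prob_n$,
\begin{equation}\label{LAN}
\log L_n=\sigma_n\Delta_n-\tfrac12\sigma_n^2+\oP(1).
\end{equation}
If $\liminf\sigma_n>0$, then $\Delta_n$ is asymptotically standard normal conditionally on $U_1,\dots,U_n$. Moreover, for any $(G_n)$ such that $G_n^{\otimes n}$ and $\bar F_n^{\otimes n}$ are mutually contiguous, we have, under $\Prob^{(n)}_{\theta_0,G_n}$,
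\begin{equation}\label{LANG}
\log\frac{d\mathrm Q_n}{d\Prob^{(n)}_{\theta_0,G_n}}=\sum_{i=1}^n\log\frac{d\bar F_n}{dG_n}(U_i)+\sigma_n\Delta_n-\tfrac12\sigma_n^2+\oP(1).
\end{equation}
\end{theorem}

The condition on $(G_n)$ is necessary for $\mathrm Q_n$ and $\Prob^{(n)}_{\theta_0,G_n}$ to be mutually contiguous. Thus \eqref{LANG} reduces every version of the problem, with $F_n$ specified, partly specified or unspecified, to a question about a univariate sample. The order in \eqref{A} cannot be improved.

\begin{proposition}\label{propSharp}
Let $p_n=n$ and $\theta_n'\theta_0=0$, and consider the density proportional to $1+\frac12\cos(\sqrt d\,x'\theta_n)$. Then $nD_n=O(p_n)$ and $\sigma_n=0$, but \eqref{LAN} fails.
\end{proposition}

\subsection{Optimal testing under unspecified $F_n$}

The performance of the Watson test is governed by
\[
r_n:=\frac{(\E[V\mu])^2}{\E[V^2]\,\E[\mu^2]}\in[0,1].
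\]

\begin{theorem}\label{thEnv}
Assume \eqref{A}.
\begin{itemize}
\item[(i)] Any test with asymptotic level $\alpha$ under $\bar\Prob_n$ has power at most $\Phi(\sigma_n-z_\alpha)+o(1)$. If $\liminf\sigma_n>0$, the test $\Delta_n>z_\alpha$ attains this bound.
\end{itemize}
Assume further that $\sigma_n\to\sigma\in(0,\infty)$.
\begin{itemize}
\item[(ii)] If $\E[V^4]/(\E[V^2])^2=o(n)$, the Watson test has power $\Phi(r_n\sigma-z_\alpha)+o(1)$. It is therefore optimal if and only if $r_n\to1$.
\item[(iii)] If the squared cosine between $w$ and $(\mu(U_i))_{i\le n}$ tends to one in probability, then $T_n(w)=\Delta_n+\oP(1)$ under $\bar\Prob_n$ and under $\mathrm Q_n$. If $r_n\to1$, this applies to $w_i=V_i$, and $\Wt=\Delta_n+\oP(1)$.
\end{itemize}
\end{theorem}

Since $\E[V\mu]=\sqrt d\,\E[X'\theta_n]\sin\delta_n$, the power in (ii) agrees with the one computed in \cite[Section 3]{PV}. What is new is the envelope to which it is compared.

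\section{Optimality of the Watson test}\label{secWat}

\subsection{A criterion based on Fisher information}

Suppose that the alternative has density $g_n(x'\theta_n)$, with $g_n$ positive, non-constant and $C^1$ on $[-1,1]$. Let $\varphi=g_n'/g_n$, $U_*=X'\theta_n$ and $V_*=\sqrt{1-U_*^2}$, and put
\[
e_{nk}=\E[U_*^k],\qquad f_{nk}=\E[V_*^k],\qquad J_{nk}=\E\big[|\varphi(U_*)V_*|^k\big],
\]
\[
\mathcal E_n=\frac{d^2e_{n1}^2}{f_{n2}J_{n2}},\qquad \sigma_n^*=\frac{nJ_{n2}\sin^2\delta_n}{\sqrt2\,d^{3/2}} .
\]
Here $J_{n2}/d$ is the Fisher information for location. Integration by parts gives $d\,e_{n1}=\E[\varphi(U_*)V_*^2]$, so that $\mathcal E_n\le1$, with equality exactly when $\varphi$ is constant. Unlike $r_n$, the quantity $\mathcal E_n$ does not depend on $\theta_n$.

\begin{proposition}\label{propFisher}
There is a universal constant $C$ such that
\[
D_n\le C\Big(\frac{J_{n2}\sin^2\delta_n}{d}+\frac{J_{n4}\sin^4\delta_n}{d^2}\Big)
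\qquad\text{and}\qquad \sigma_n\le\frac{d}{d-1}\,\sigma_n^* .
\]
In particular, \eqref{A} holds if $\sigma_n^*=O(1)$ and $J_{n4}/J_{n2}^2=o(n)$.
\end{proposition}

\begin{theorem}\label{thWat}
Assume that $J_{n4}/J_{n2}^2=o(n)$ and $\mathcal E_n\to1$. Then, for every sequence $(\theta_n)$, the Watson test is optimal and has power $\Phi(\sigma_n^*-z_\alpha)+o(1)$. If $\sigma_n^*=O(1)$, then \eqref{LAN} and \eqref{LANG} hold with $(\sigma_n^*,\Wt)$ in place of $(\sigma_n,\Delta_n)$, and under $\bar\Prob_n$ the statistic $\Wt$ is asymptotically standard normal conditionally on $U_1,\dots,U_n$.
\end{theorem}

\subsection{The FvML model under unspecified concentration}

A smaller null family allows more competing tests, so that optimality within the FvML model does not follow from Theorem \ref{thWat} alone. It holds because $\bar\Prob_n$ cannot be told apart from the FvML null with concentration $\kappa_n\cos\delta_n$. This choice of concentration corresponds to the reparametrization used in one regime in \cite[Theorem 4]{PV}. In the model \eqref{model}, we write $\Prob^{(n)}_{\theta,\kappa}$ for the law of the sample.

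\begin{theorem}\label{thFvML}
Let $f=\exp$ and $p_n\to\infty$. Let $\kappa_n>0$ and $\delta_n\in[0,\pi/2]$ be arbitrary, so that $\sigma_n^*=n\kappa_ne_{n1}\sin^2\delta_n/\sqrt{2d}$. The Watson test is optimal for the null family $\{\Prob^{(n)}_{\theta_0,\kappa}:\kappa>0\}$ and has power $\Phi(\sigma_n^*-z_\alpha)+o(1)$. If $\sigma_n^*=O(1)$, then, under $\Prob^{(n)}_{\theta_0,\kappa_n\cos\delta_n}$,
\[
\log\frac{d\mathrm Q_n}{d\Prob^{(n)}_{\theta_0,\kappa_n\cos\delta_n}}=\sigma_n^*\Wt-\tfrac12\sigma_n^{*2}+\oP(1).
\]
\end{theorem}

This removes the constraints on $p_n$ from the optimality results deduced from Theorems 3 and 4 of \cite{PV}. It also removes the restriction to small local parameters in the regime $\kappa_n\asymp p_n^{3/4}/\sqrt n$. Some restriction on $\delta_n$ is needed, since $\Wt$ has the same law at $-\theta_0$ as at $\theta_0$.

\subsection{General angular functions}

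Let $\mathcal F$ be the class of functions $f=e^\psi$ such that $\psi$ is $C^1$ on $\mathbb R$, $\psi'\ge0$, $\psi'(0)=1$, and $\psi'(z)=o(|z|)$ as $|z|\to\infty$. Any positive value of $\psi'(0)$ can be brought to one by rescaling $\kappa$. Put $s_n=\kappa_n/\sqrt d$, and let $N$ denote a standard normal variable. We first let the null family contain all laws $\Rot(\theta_0,G)$.

\begin{theorem}\label{thAng}
Let the alternative have density \eqref{model}, with $f\in\mathcal F$.
\begin{itemize}
\item[(i)] If $s_n\to0$, the assumptions of Theorem \ref{thWat} hold, and $\sigma_n^*\sim ns_n^2\sin^2\delta_n/\sqrt{2d}$.
\item[(ii)] Suppose that $s_n\to s\in(0,\infty)$, $\delta_n\to\delta$ and $\sigma_n\to\sigma\in(0,\infty)$. Let
\[
m(y)=\frac{\E[f'(sy\cos\delta+sN\sin\delta)]}{\E[f(sy\cos\delta+sN\sin\delta)]},
\]
and let $Y_\infty$ have density proportional to $\E[f(sy\cos\delta+sN\sin\delta)]e^{-y^2/2}$. Then \eqref{A} holds, the optimal limiting power is $\Phi(\sigma-z_\alpha)$, and the Watson test has limiting power $\Phi(r\sigma-z_\alpha)$, where
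\[
r=(\E[m(Y_\infty)])^2/\E[m(Y_\infty)^2].
\]
We have $r<1$ unless $f$ is proportional to $\exp$ or $\delta=\pi/2$.
\item[(iii)] If $s_n\to\infty$ and $\psi'$ is bounded with a positive limit at $+\infty$, the assumptions of Theorem \ref{thWat} hold.
\end{itemize}
\end{theorem}

In case (ii), $\sigma_n\asymp n\sin^2\delta_n/\sqrt d$, so that such alternatives exist whenever $p_n=O(n^2)$. For example, take $f(z)=1+e^{2z}$, which gives a mixture of a uniform and an FvML law, with $p_n=n$ and $\kappa_n=\sqrt n$. This is the low-concentration regime (iv) of \cite{PV}, defined by $\kappa_n\asymp p_n/\sqrt n$. There, the Watson test is beaten by a test that is valid under every rotationally symmetric null.

We now specify $f$, which is the exact analogue of the setting of \cite{PV}. Let $Z_n$ be $\sum_iU_i$, standardized under $\Prob^{(n)}_{\theta_0,\kappa_n}$, and put
\[
\lambda_n=\sqrt n\,s_n(1-\cos\delta_n),\qquad \Psi=f''/f,\qquad c_f=\tfrac14\Psi''(0)-\tfrac12\Psi'(0)\psi''(0).
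\]

\begin{theorem}\label{thKnown}
Let $f\in\mathcal F$, where $\psi$ is $C^4$ with bounded derivatives of orders one to four. Assume that $s_n\to0$.
\begin{itemize}
\item[(i)] If $\sigma_n^*$ and $\lambda_n$ are $O(1)$, then, under $\Prob^{(n)}_{\theta_0,\kappa_n}$, the pair $(\Wt,Z_n)$ is asymptotically standard bivariate normal and
\[
\log\frac{d\mathrm Q_n}{d\Prob^{(n)}_{\theta_0,\kappa_n}}=\sigma_n^*\Wt-\lambda_nZ_n-\tfrac12(\sigma_n^{*2}+\lambda_n^2)+\oP(1).
\]
\item[(ii)] If $\kappa_n^4=o(np_n)$, the Watson test is optimal for the null family $\{\Prob^{(n)}_{\theta_0,\kappa}:\kappa>0\}$, for every sequence $\delta_n\in[0,\pi/2]$.
\item[(iii)] Suppose that $\kappa_n^4/(np_n)\to\xi\in(0,\infty)$, $\delta_n\to\delta<\pi/2$ and $\sigma_n^*\to\sigma\in(0,\infty)$. Then there are invariant tests with asymptotic level $\alpha$ over the same family whose limiting powers are arbitrarily close to
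\[
\Phi\Big(\sigma\sqrt{1+4\xi c_f^2\cos^4\delta}-z_\alpha\Big).
\]
In particular, the Watson test is not optimal if $c_f\ne0$.
\end{itemize}
\end{theorem}

In the notation $\theta_n=\theta_0+\nu_n\tau_n$ of \cite{PV}, we have $1-\cos\delta_n=\nu_n^2\|\tau_n\|^2/2$. Part (i) then says that, for $\kappa_n=o(\sqrt{p_n})$, the contiguity rates, central sequences and Fisher informations in regimes (iii)--(vii) of \cite[Theorem 2]{PV} do not depend on $f$. Part (iii) applies, for instance, to $f(z)=1+e^{2z}$, for which $c_f=-1$, with $p_n\sim n^{5/4}$ and $\kappa_n=n^{9/16}$.

\section{A test with data-driven weights}\label{secAd}

The weights $\mu(U_i)$ depend on the alternative. Up to a constant factor, which does not affect $T_n$, they can be estimated from the $U_i$ alone. The reason is that, for any $C^1$ function $h$ and $\sin\delta_n>0$,
\begin{equation}\label{Tweedie}
\cot\delta_n\,\E[Vh(Y)\mu]=\E[Yh(Y)-V^2h'(Y)]+\frac{\E[V^2h'(Y)(\eta^2-1)]}{d-1},
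\end{equation}
and the last term is negligible under \eqref{A}. This is a spherical version of Tweedie's formula \cite{Efron}. It suggests a least-squares criterion of the kind used for score estimation in \cite{Cox,Hyv}.

Let $R=\log n$. Let $\mathcal K_n$ be the set of $C^1$ functions $h$ supported in $[-R-1,R+1]$ for which $|h|$, $|h'|$ and the Lipschitz constant of $h'$ are at most $R^2$. This set is compact in $C^1$. Let $\hat h$ be a measurable minimizer over $\mathcal K_n$ of
\[
\hat C(h)=\frac1n\sum_{i=1}^n\big\{V_i^2h(Y_i)^2-2Y_ih(Y_i)+2V_i^2h'(Y_i)\big\}.
\]
Set $\hat w_i=V_i\hat h(Y_i)$ if
\begin{equation}\label{trig}
\max_i|Y_i|\le R,\qquad \frac1n\sum_iV_i^2\ge\frac12,\qquad\text{and}\qquad \frac1n\sum_iV_i^2\hat h(Y_i)^2\ge R^{-2},
\end{equation}
and set $\hat w_i=V_i$ otherwise.

\begin{theorem}\label{thAdapt}
The test $T_n(\hat w)>z_\alpha$ has asymptotic level $\alpha$ over all laws $\Rot(\theta_0,G)$. Assume \eqref{A} and $\sigma_n\to\sigma\in(0,\infty)$. Then this test is optimal if $r_n\to1$, and also in the setting of Theorem \ref{thAng}(ii).
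\end{theorem}

One test, which uses neither $f$ nor $\kappa_n$, is therefore locally optimal in all three cases of Theorem \ref{thAng}.

\section{Summary and research perspectives}\label{secSum}

Under \eqref{A}, the information carried by the directions $S_i$ is asymptotically contained in one weighted Watson statistic. For FvML distributions the Watson weights are the right ones in every regime. Table \ref{tab} describes the other angular functions.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Regime & $f$ unspecified & $f$ specified, $\kappa$ unspecified\\
\hline
$\kappa_n=o(\sqrt{p_n})$, $\kappa_n^4=o(np_n)$ & optimal & optimal\\
$\kappa_n=o(\sqrt{p_n})$, $\kappa_n^4\asymp np_n$ & optimal & not optimal if $c_f\neq0$\\
$\kappa_n\asymp\sqrt{p_n}$ & not optimal & not optimal\\
$\kappa_n/\sqrt{p_n}\to\infty$ & optimal & not treated\\
\hline
\end{tabular}
\caption{The Watson test for non-exponential $f$. Theorems \ref{thAng} and \ref{thKnown} give the conditions on $f$ and the alternatives concerned.}\label{tab}
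\end{table}

Three questions remain. (a) When \eqref{A} fails, statistics of higher degree in the $S_i'S_j$ can carry information, as in Proposition \ref{propSharp}, and we have not determined the envelope. (b) For specified $f$ and $\kappa_n/\sqrt{p_n}\to\infty$, \eqref{LANG} reduces the problem to a univariate one that we have not analysed. (c) Theorem \ref{thAdapt} shows that adaptation is possible, but its tuning constants were chosen for the proof, and we have not studied the test in finite samples.

\appendix

\section{Technical proofs for Section \ref{secLAN}}

In all proofs, $d$ is large and $c,C$ are positive constants that do not depend on $n$. We pass to subsequences freely, so that numerical sequences may be assumed to have limits. The law $\gamma$ is symmetric and converges weakly to $\mathcal N(0,1)$. Its even moments are at most the Gaussian ones, so that
\begin{equation}\label{subG}
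\int e^{\lambda y}d\gamma\le e^{\lambda^2/2},\qquad \int e^{y^2/4}d\gamma\le\sqrt2 .
\end{equation}
A coordinate of a uniform point on $\mathcal S^{d-1}$ has density $c_d(1-t^2)^{(d-3)/2}$, where $c_d\asymp\sqrt d$ and $1-C/d\le c_{d-1}/c_d\le1$. We put
\[
H(y)=(1+y^2)(1-y^2/d)^{-1/2}.
\]
The proof of Theorem \ref{thLAN} requires five lemmas.

\begin{lemma}\label{lemCLT}
Let the $S_i$ be independent and uniform on $\mathcal S^{d-1}$, and let $w$ be deterministic with $s_w>0$. Then $T_n(w)$ can be coupled with a standard normal $N$ so that $\E[(T_n(w)-N)^2]\le8/d$.
\end{lemma}

\begin{proof}
Let $A_j=\sum_{i<j}w_iS_i$ and $b_j^2=\sum_{i<j}w_i^2$. Then $S_j'A_j=\|A_j\|\xi_j$, where $\xi_j$ is independent of $S_1,\dots,S_{j-1}$ and is distributed as a coordinate of $S_j$. We have $\E\|A_j\|^2=b_j^2$ and $\Var\|A_j\|^2\le2b_j^4/d$, hence $\E(\|A_j\|-b_j)^2\le2b_j^2/d$. Put $a_j=w_jb_j/s_w$, so that $\sum a_j^2=1$. Orthogonality of martingale differences gives
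\[
\E\Big(T_n(w)-\sum_ja_j\sqrt d\,\xi_j\Big)^2\le2/d .
\]
Let $\chi_j^2$ be independent chi-square variables with $d$ degrees of freedom. The $\chi_j\xi_j$ are independent and standard normal, and $\E[(\chi_j-\sqrt d)^2\xi_j^2]\le2/d$. Take $N=\sum_ja_j\chi_j\xi_j$.
\end{proof}

\begin{lemma}\label{lemDens}
Let $q$ be a probability density with respect to $\gamma$. Put $\omega=\int q(\log q+\log^2q)\,d\gamma$, $\mu=\int yq\,d\gamma$ and $B=\{y:q(y)>2e^{y^2/8}\}$. Then
\begin{gather}
\int_B(1+y^4)q\,d\gamma\le C\omega,\qquad \int|q\one_{B^c}-1|\,He^{y^2/16}d\gamma\le C\sqrt\omega,\label{d1}\\
\int_B(1+y^2)q\,d\gamma\le C\sqrt\omega,\qquad \int(1+y^2)|q-1|\,d\gamma\le C\sqrt\omega,\qquad \mu^4\le C\omega.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
We have $0\le\int(\sqrt q-1)^2d\gamma\le\int q\log q\,d\gamma\le\omega$, and $\int q\log^2q\,d\gamma\le\omega$. On $B$, $1+y^4\le C\log^2q$, which gives the first bound. Everywhere, $|q\one_{B^c}-1|\le3|\sqrt q-1|e^{y^2/16}$. Also, $\int H^2e^{y^2/4}d\gamma\le C$, because $(1-y^2/d)^{(d-5)/2}\le e^{-y^2/3}$ for $d\ge15$. The Cauchy--Schwarz inequality gives the second bound. It also gives the third from the first, and the fourth follows from the second and third. Finally, the fourth bound yields both $\mu^2\le C\omega$ and $\mu^2\le\int y^2q\,d\gamma\le1+C\sqrt\omega$. Use the former if $\omega\le1$ and the latter otherwise.
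\end{proof}

\begin{lemma}\label{lemKer}
Let $v_1,v_2$ be unit vectors with $v_1'v_2=\rho$ and $|\rho|\le1/16$. For $S$ uniform, let $M_\rho$ be the density of $\sqrt d(S'v_1,S'v_2)$ with respect to $\gamma\otimes\gamma$. Then, with $\tau=\rho^2+1/d$,
\[
|M_\rho(y_1,y_2)-1-\rho y_1y_2|\le C\tau H(y_1)H(y_2)e^{|\rho|(y_1^2+y_2^2)} .
\]
\end{lemma}

\begin{proof}
Let $t_k=y_k/\sqrt d$ and $\Pi=(1-t_1^2)(1-t_2^2)(1-\rho^2)$. Given $S'v_1=t_1$, we have $S'v_2=\rho t_1+\{(1-\rho^2)(1-t_1^2)\}^{1/2}\xi$, where $\xi$ is a coordinate of a uniform point on $\mathcal S^{d-2}$. Hence
\[
M_\rho=\frac{c_{d-1}}{c_d}\,\Pi^{-1/2}(1+x)_+^{(d-4)/2},\qquad 1+x=\frac{(1-t_1^2)(1-t_2^2)-(\rho-t_1t_2)^2}{\Pi},
\]
that is, $\Pi x=2\rho t_1t_2-t_1^2t_2^2-\rho^2(t_1^2+t_2^2)+\rho^2t_1^2t_2^2$.

Let $e=\tau(1+y_1^2)(1+y_2^2)$. Each of $\rho^2$, $t_1^2$, $t_2^2$, $1/d$ and $(\rho y_1y_2)^2$ is at most $e$. If $e$ is below a small constant $c$, then $\Pi=1+O(e)$ and $xd=2\rho y_1y_2+O(e)$. Thus $\log M_\rho=\rho y_1y_2+O(e)$, and $M_\rho=1+\rho y_1y_2+O(e)$.

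If $e>c$, then $1+|\rho y_1y_2|\le Ce$. Moreover,
\[
1+x\le\frac{1-(\rho-t_1t_2)^2}{1-\rho^2}\le1+\frac{2|\rho t_1t_2|}{1-\rho^2},
\]
so that $0\le M_\rho\le\Pi^{-1/2}\exp(2|\rho y_1y_2|)\le (e/c)\,\Pi^{-1/2}\exp\{|\rho|(y_1^2+y_2^2)\}$.
\end{proof}

The next two lemmas describe the experiment given the $U_i$. Let $q_1,\dots,q_n$ be deterministic densities, which may depend on $n$, and let $\omega_i,\mu_i,B_i$ be as in Lemma \ref{lemDens}. Put $\Omega=\sum\omega_i$ and $A=\sum\mu_i^2$. Under $\Prob_0$, the $S_i$ are independent and uniform. The law $\Prob_v$ has density $L_v=\prod_iq_i(\sqrt d\,S_i'v)$ with respect to $\Prob_0$, and $L=\int L_v\,dv$.

\begin{lemma}\label{lemAlt}
If $\Omega=o(d)$ and $s_w>0$, then, under $\Prob_v$,
\[
T_n(w)=b_n(w)+N_n+\oP\big((1+A/\sqrt d)^{1/2}\big),\qquad b_n(w):=\frac{\sum_{i<j}w_iw_j\mu_i\mu_j}{\sqrt d\,s_w},
\]
where $N_n$ is asymptotically standard normal. For $w_i=\mu_i$, we have $b_n(w)=A/\sqrt{2d}+o(1)$.
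\end{lemma}

\begin{proof}
Write $S_i=\eta_iv/\sqrt d+(1-\eta_i^2/d)^{1/2}\tilde S_i$. The $\tilde S_i$ are independent, uniform on $\mathcal S^{d-2}$, and independent of the $\eta_i$. By \eqref{d2}, $K:=\max_i\E\eta_i^2\le1+C\sqrt\Omega=o(\sqrt d)$. With $a_i=w_i(1-\eta_i^2/d)^{1/2}$,
\[
T_n(w)=\frac{\sum_{i<j}w_iw_j\eta_i\eta_j}{\sqrt d\,s_w}+\frac{\sqrt d}{s_w}\sum_{i<j}a_ia_j\tilde S_i'\tilde S_j .
\]
Since $s_a\le s_w$ and $\E s_a^2\ge(1-K/d)^2s_w^2$, we have $s_a/s_w\to1$ in probability. Lemma \ref{lemCLT}, applied given the $\eta_i$, shows that the second term is asymptotically standard normal. The first term has mean $b_n(w)$ and variance at most
\[
\frac1{ds_w^2}\Big\{K^2s_w^2+K\sum_iw_i^2\Big(\sum_{j\ne i}w_j\mu_j\Big)^2\Big\}\le\frac{K^2+2KA}{d}=o(1+A/\sqrt d).
\]
For $w_i=\mu_i$, we have $2d\,b_n(w)^2=A^2-\sum\mu_i^4$, and $\sum\mu_i^4\le C\Omega=o(d)$.
\end{proof}

\begin{lemma}\label{lemSec}
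If $\Omega=o(d)$ and $A/\sqrt{2d}\to\sigma<\infty$, there are random variables $0\le\tilde L\le L$ such that $\E_0\tilde L\to1$ and $\limsup\E_0\tilde L^2\le e^{\sigma^2}$.
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\eps=\{(1+\Omega)/d\}^{1/3}\to0$. With $\eta_i=\sqrt d\,S_i'v$, define
\[
E_v=\Big\{\sum_i\eta_i^4\,\one_{B_i}(\eta_i)\le\eps d,\ \ \log L_v\le\eps d\Big\},\qquad \tilde L=\int L_v\one_{E_v}\,dv .
\]
Under $\Prob_v$, the sum has mean at most $C\Omega$, by \eqref{d1}, and $\log L_v$ has mean and variance at most $\Omega$. Hence $\E_0\tilde L=\Prob_v(E_v)\to1$.

We have $\E_0\tilde L^2=\E[\Gamma(\rho)]$, where $\Gamma(\rho)=\E_0[L_{v_1}\one_{E_{v_1}}L_{v_2}\one_{E_{v_2}}]$ for $v_1'v_2=\rho$, and where $\sqrt d\rho$ has law $\gamma$. Since $\Gamma\le e^{\eps d}$, the values $|\rho|>1/16$ contribute at most $2e^{\eps d-d/512}=o(1)$, by \eqref{subG}.

\emph{Factorization.} Fix $|\rho|\le1/16$, let $\tau=\rho^2+1/d$, and put
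\[
\tilde q_i(y)=q_i(y)\big\{\one_{B_i^c}(y)+\one_{B_i}(y)\,\one[y^4\le d]\,e^{-\rho^2y^4}\big\}.
\]
The definition of $E_v$ gives $L_v\one_{E_v}\le e^{\eps d\rho^2}\prod_i\tilde q_i(\eta_i)$. Therefore
\begin{equation}\label{fact}
\Gamma(\rho)\le e^{2\eps d\rho^2}\prod_iI_i,\qquad I_i:=\iint M_\rho(y_1,y_2)\tilde q_i(y_1)\tilde q_i(y_2)\,d\gamma\,d\gamma .
\end{equation}
The kernel $M_\rho-1-\rho y_1y_2$ integrates to zero in each variable, so $\tilde q_i$ may be replaced by $\tilde q_i-1$ when integrating against it. Lemma \ref{lemKer} then yields
\[
I_i\le\Big(\int\tilde q_i\,d\gamma\Big)^2+\rho\tilde\mu_i^2+C\tau\Big(\int|\tilde q_i-1|He^{|\rho|y^2}d\gamma\Big)^2,\qquad\tilde\mu_i:=\int y\tilde q_i\,d\gamma .
\]
Split $\tilde q_i-1=(q_i\one_{B_i^c}-1)+\tilde q_i\one_{B_i}$. The first part contributes at most $C\sqrt{\omega_i}$ to the last integral, by \eqref{d1}. So does the second, by \eqref{d2}, because $|\rho|y^2-\rho^2y^4\le1/4$ and because $H\le2(1+y^2)$ when $y^4\le d$. Thus
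\begin{equation}\label{Ii}
0\le I_i\le1+\rho\tilde\mu_i^2+C\tau\omega_i .
\end{equation}

\emph{Replacing $\tilde\mu_i$ by $\mu_i$.} We have $(1-e^{-\rho^2y^4})^2\le|\rho|y^2$ and $\one[y^4>d]\le y^2/\sqrt d$. By the Cauchy--Schwarz inequality and \eqref{d1},
\[
(\tilde\mu_i-\mu_i)^2\le\sqrt\tau\int_{B_i}y^4q_i\,d\gamma\le C\sqrt\tau\,\omega_i .
\]
Since $d\tau\ge1$ and $A=O(\sqrt d)$, we have $A\sqrt\tau\le Cd\tau$. It follows that
\[
|\rho|\,\Big|\sum_i\tilde\mu_i^2-A\Big|\le C\tau\Omega+C(A\sqrt\tau\cdot\tau\Omega)^{1/2}\le C\sqrt{\Omega/d}\;d\tau .
\]
With \eqref{fact} and \eqref{Ii}, this gives $\Gamma(\rho)\le\exp\{A\rho+o(1)(1+d\rho^2)\}$, uniformly in $|\rho|\le1/16$. By weak convergence of $\gamma$ and the uniform integrability provided by \eqref{subG}, the expectation of this bound tends to $\E[e^{\sqrt2\sigma N}]=e^{\sigma^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLAN}]
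Condition on the $U_i$, which have the same law under $\bar\Prob_n$ and $\mathrm Q_n$, and take $q_i=q(U_i,\cdot)$. Then $L=L_n$. Since $\E\Omega=nD_n$ and $\Var A\le n\E[\mu^4]\le CnD_n$, assumption \eqref{A} gives
\begin{equation}\label{cond}
\Omega=\oP(d),\qquad A/\sqrt{2d}=\sigma_n+\oP(1),\qquad n\E[\mu^4]=o(d).
\end{equation}
Along subsequences, we may assume that the first two relations hold almost surely and that $\sigma_n\to\sigma$. We may then treat the $q_i$ as deterministic.

Note that $\E_0|L-\tilde L|\to0$ and $\E_0\Delta_n^2\le1$. If $\sigma=0$, Lemma \ref{lemSec} gives $\E_0(\tilde L-1)^2\to0$, hence \eqref{LAN}. If $\sigma>0$, then $\Delta_n$ converges in law to $N$ under $\Prob_0$ and to $N+\sigma$ under $\Prob_v$, by Lemmas \ref{lemCLT} and \ref{lemAlt}. Let $k(x)=e^{\sigma x-\sigma^2/2}$ and $k_K=\min(k,K)$. As $\Delta_n$ is invariant,
\[
\E_0[\tilde Lk_K(\Delta_n)]=\E_v[k_K(\Delta_n)]+o(1)\to\E[k_K(N+\sigma)]=\E[k(N)k_K(N)].
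\]
Since $e^{\sigma^2}=\E[k(N)^2]$, Lemma \ref{lemSec} yields
\[
\limsup\E_0\big(\tilde L-k_K(\Delta_n)\big)^2\le\E\big(k(N)-k_K(N)\big)^2 .
\]
Letting $K\to\infty$ gives $L=k(\Delta_n)+\oP(1)$, which is \eqref{LAN}. Finally, the likelihood ratio of $\bar\Prob_n$ with respect to $\Prob^{(n)}_{\theta_0,G_n}$ is $\prod_i(d\bar F_n/dG_n)(U_i)$. These two sequences are therefore mutually contiguous, and \eqref{LANG} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSharp}]
The density is proportional to $1+\frac12\cos(V\eta)$, so $1/3\le q\le3$ and $\mu=0$. Thus $D_n=O(1)$ and $\sigma_n=0$. Also $a:=\E\eta^2-1\to-1/(2\sqrt e+1)$. Consider the Bingham statistic $\mathcal B_n=n^{-1}\sum_{i<j}\{d(S_i'S_j)^2-1\}$. Under $\bar\Prob_n$, it has mean zero and bounded variance. Under the alternative, its kernel has a bounded second moment, and
\[
\E[d(S_1'S_2)^2-1\mid S_1]=a(\eta_1^2-1)/(d-1).
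\]
Hence $\Var\mathcal B_n=O(1+n/d^2)=O(1)$, while $\E\mathcal B_n=(n-1)a^2/\{2(d-1)\}$ has a positive limit. As $\mathcal B_n$ is invariant, the total variation distance between $\mathrm Q_n$ and $\bar\Prob_n$ does not tend to zero. So $L_n$ does not tend to one in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thEnv}]
(i) If $\sigma_n\to\sigma<\infty$, the bound follows from \eqref{LAN}, Le Cam's lemmas and the Neyman--Pearson lemma. If $\sigma_n\to\infty$, it is trivial. Attainment follows in both cases from Lemma \ref{lemAlt} and \eqref{cond}, which does not require $\sigma_n=O(1)$.

(ii) By \eqref{cond}, $\E[\mu^4]/(\E[\mu^2])^2=o(n)$ and $\max_i\mu_i^2=\oP(\sqrt d)$. Chebyshev's and Markov's inequalities show that the squared cosine between $(V_i)$ and $(\mu_i)$ is $r_n+\oP(1)$, and that $\sum V_i^4=\oP((\sum V_i^2)^2)$. Therefore
\[
b_n(V)=\frac{(\sum V_i\mu_i)^2-\sum V_i^2\mu_i^2}{\sqrt{2d}\,\{(\sum V_i^2)^2-\sum V_i^4\}^{1/2}}=r_n\sigma+\oP(1).
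\]
Conclude with Lemma \ref{lemAlt} and \eqref{WT}.

(iii) Normalize $w$ and $(\mu_i)$ to unit vectors $a$ and $b$ with $a'b\ge0$. Then $\max_i|b_i|=\oP(1)$ and $\|a-b\|=\oP(1)$, so $\max_i|a_i|=\oP(1)$. Under $\bar\Prob_n$ and given the $U_i$, the statistics $T_n(w)$ and $\Delta_n$ have mean zero, unit variance, and covariance
\[
\frac{(a'b)^2-\sum a_i^2b_i^2}{\{(1-\sum a_i^4)(1-\sum b_i^4)\}^{1/2}}=1+\oP(1).
\]
Their difference is thus $\oP(1)$ under $\bar\Prob_n$, and under $\mathrm Q_n$ by contiguity. If $r_n\to1$, the $L^2$ distance between $V/\sqrt{\E V^2}$ and one of $\pm\mu/\sqrt{\E\mu^2}$ tends to zero. By Markov's inequality, so does the empirical distance, while $A/(n\E\mu^2)\to1$ in probability. The above therefore applies to $w_i=V_i$, and the last factor in \eqref{WT} tends to one.
\end{proof}

\section{Technical proofs for Section \ref{secWat}}

We use two classical inequalities. The logarithmic Sobolev inequality on $\mathcal S^{d-1}$ \cite{MW} states that, for Lipschitz $h$ and the uniform probability measure,
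\begin{equation}\label{LSI}
\int h^2\log h^2\le\Big(\int h^2\Big)\log\int h^2+\frac2{d-1}\int|\nabla h|^2 .
\end{equation}
The Brascamp--Lieb inequality \cite{BL} states that $\Var\,h\le\E[h'^2/W'']$ under a density $e^{-W}$ with $W''>0$ on an interval. Also, $U_*$ has density proportional to $g_n(u)(1-u^2)^{(d-2)/2}$, so integration by parts gives
\begin{equation}\label{IBP}
\E[h(U_*)\varphi(U_*)V_*^2]=\E[d\,U_*h(U_*)-V_*^2h'(U_*)].
\end{equation}

\begin{proof}[Proof of Proposition \ref{propFisher}]
Given $U$, the density $q=e^{\ell}$ of $S$ is proportional to $g_n(U\cos\delta_n+VS'v\sin\delta_n)$. The spherical gradient in $S$ satisfies
\[
|\nabla\ell|=|\varphi(U_*)|\,V\{1-(S'v)^2\}^{1/2}\sin\delta_n\le|\varphi(U_*)|V_*\sin\delta_n ,
\]
because $V\{1-(S'v)^2\}^{1/2}$ is the norm of the projection of $X$ on $\{\theta_0,v\}^\perp\subset\theta_n^\perp$. In the rest of this proof, expectations are conditional on $U$. Put $k=\E\ell$, $a=\E|\nabla\ell|^2/(d-1)$ and $b=\E|\nabla\ell|^4/(d-1)^2\ge a^2$. It suffices to show that $\mu^2\le a$ and $\E[\ell+\ell^2]\le C(a+b)$.

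Applying \eqref{LSI} to $\sqrt q$ gives $k\le a/2$. The entropy inequality and \eqref{subG} give $\lambda\mu\le k+\lambda^2/2$ for all $\lambda$, so $\mu^2\le2k\le a$. Since $k=\int(q\log q-q+1)$, a comparison of integrands shows that
\[
\E[\ell\,\one[\ell>1]]+\E[\ell^2\,\one[\ell\le4]]\le Ck .
\]
Let $\zeta=(\sqrt{\ell_+}-1)_+$ and $h=\zeta\sqrt q$. Then $\int h^2\le Ck$ and $|\nabla h|^2\le q|\ell||\nabla\ell|^2/4$. Moreover,
\[
\int h^2\log h^2=\E[\zeta^2\ell]+\E[\zeta^2\log\zeta^2]\ge\tfrac14\E[\ell^2\,\one[\ell>4]]-\Prob(\ell>1).
\]
Using \eqref{LSI}, the bound $x\log x\le x^2$ and the Cauchy--Schwarz inequality, we get $\E\ell^2\le C(k+k^2)+C(b\,\E\ell^2)^{1/2}$. As $\ell$ is bounded, $\E\ell^2\le C(a+b)$ follows.

For the last claim, the bound on $D_n$ reads $nD_n\le C\sigma_n^*\sqrt d+C\sigma_n^{*2}d\,J_{n4}/(nJ_{n2}^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thWat}]
Take $h(u)=u$ in \eqref{IBP}. Since $\E[U_*^2V_*^2]\le e_{n2}f_{n2}$, we get $d\,e_{n2}-f_{n2}\le(J_{n2}e_{n2}f_{n2})^{1/2}$, hence $e_{n2}\le f_{n2}(2/d+J_{n2}/d^2)$. Let $v_*=v\cos\delta_n-\theta_0\sin\delta_n$, which is orthogonal to $\theta_n$. Then $V^2-V_*^2=(X'v)^2-(X'v_*)^2$ and $\E(X'v_*)^2=f_{n2}/d$. With $\eps_n=\sqrt2\sigma_n^*/(n\sqrt d)$, this gives
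\begin{equation}\label{VV}
\E(X'v)^2\le f_{n2}(3/d+\eps_n),\qquad \E|V^2-V_*^2|\le f_{n2}(4/d+\eps_n).
\end{equation}
Since $\E[X'v]=e_{n1}\sin\delta_n$, we also have
\begin{equation}\label{rs}
r_n\sigma_n=\frac{n\sqrt d\,(\E[X'v])^2}{\sqrt2\,\E V^2}=\mathcal E_n\sigma_n^*\,\frac{f_{n2}}{\E V^2}.
\end{equation}

Suppose first that $\sigma_n^*\to\sigma<\infty$. Then \eqref{A} holds. By \eqref{VV}, \eqref{rs} and Proposition \ref{propFisher}, $\sigma+o(1)=r_n\sigma_n\le\sigma_n\le\sigma+o(1)$. Thus $\sigma_n\to\sigma$, and $r_n\to1$ if $\sigma>0$. Next, \eqref{VV} and $\mathcal E_n\to1$ show that $V/\sqrt{f_{n2}}$ is within $o(1)$ in $L^2$ of $|\varphi(U_*)|V_*/\sqrt{J_{n2}}$, whose fourth moment is $o(n)$. Hence $\max_iV_i^2/\sum V_i^2=\oP(1)$. The conditional normality of $\Wt$ now follows from \eqref{WT} and Lemma \ref{lemCLT}, and the other claims follow from Theorems \ref{thLAN} and \ref{thEnv}.

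Suppose now that $\sigma_n^*\to\infty$. It suffices to prove that $\Wt\to\infty$ in probability. Separating the components along $v$ gives
\[
\Wt=\sqrt{d/2}\;\frac{(\sum X_i'v)^2-\sum(X_i'v)^2}{\sum V_i^2}+\OP(1),
\]
since the remainder has second moment at most $d/(d-1)$ given the pairs $(U_i,\eta_i)$. We have $n(\E[X'v])^2=\mathcal E_nf_{n2}n\eps_n$, so \eqref{VV} gives $\E(X'v)^2=o(n(\E[X'v])^2)$. The numerator is therefore $n^2(\E[X'v])^2(1+\oP(1))$. The denominator is $\OP(n\E V^2)$. Finally, \eqref{rs} is at least $\mathcal E_n\sigma_n^*/(2+\eps_n)$, which diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thFvML}]
Let $G_\kappa$ be the law with density proportional to $e^{\kappa u}(1-u^2)^{(d-2)/2}$. The Brascamp--Lieb inequality gives, for every $\kappa\ge0$,
\begin{equation}\label{BLk}
\Var_{G_\kappa}h\le\frac1{d-2}\int h'(u)^2(1-u^2)^2\,dG_\kappa(u).
\end{equation}
Taking $h=1-u^2$ gives $f_{n4}\le2f_{n2}^2$. Since $\varphi=\kappa_n$, we have $\mathcal E_n=1$ and $J_{nk}=\kappa_n^kf_{nk}$, so Theorem \ref{thWat} applies. If $\sigma_n^*\to\infty$, the Watson test is consistent, hence optimal.

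Let $\sigma_n^*=O(1)$ and $G=G_{\kappa_n\cos\delta_n}$. The density $h^2=d\bar F_n/dG$ is proportional to $\Lambda(\kappa_n\sqrt{1-u^2}\sin\delta_n)$, where $\Lambda(x)=\int e^{xy/\sqrt d}d\gamma(y)$. Integration by parts gives, for $C^1$ functions $k$,
\begin{equation}\label{IBPg}
\int yk(y)\,d\gamma=\int\frac{d-y^2}{d-1}\,k'(y)\,d\gamma .
\end{equation}
Hence $0\le\Lambda'(x)/\Lambda(x)\le x/(d-1)$ for $x\ge0$, and $|h'|\le h\kappa_n^2\sin^2\delta_n/(d-1)$.

We claim that $\E V^4\le Cf_{n2}^2$. This is clear if $f_{n2}\ge1/2$. Otherwise $e_{n2}\ge1/2$, so $\sin^2\delta_n\le2\E(X'v)^2=o(f_{n2})$ by \eqref{VV}, and the claim follows from $V\le V_*+\sin\delta_n$. Now \eqref{BLk} yields
\[
1-\Big(\int h\,dG\Big)^2\le\frac{C\kappa_n^4\sin^4\delta_n\,\E V^4}{d^3}\le\frac{C\sigma_n^{*2}}{n^2}.
\]
The Hellinger affinity of $\bar F_n^{\otimes n}$ and $G^{\otimes n}$ thus tends to one, and the sum in \eqref{LANG} is $\oP(1)$. This proves the expansion. It also shows that a test with asymptotic level $\alpha$ over the FvML nulls has asymptotic level $\alpha$ under $\bar\Prob_n$; if $\cos\delta_n=0$, use that the uniform law is a total variation limit of FvML nulls. Theorem \ref{thEnv}(i) completes the proof.
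\end{proof}

\begin{proof}[Proof of Theorem \ref{thAng}]
(i)--(ii) Let $s_n\to s\in[0,\infty)$. Under the uniform law, $Y$ and $\eta$ are independent, asymptotically standard normal, and both satisfy \eqref{subG}. We have
\begin{equation}\label{arg}
\kappa_nX'\theta_n=s_n(Y\cos\delta_n+V\eta\sin\delta_n).
\end{equation}
For every $\eps>0$, $f(z)+f'(z)\le C_\eps e^{\eps z^2}$, and the mean of $f(\kappa_nX'\theta_n)$ under the uniform law is at least $f(0)/2$. This provides the uniform integrability needed below, and shows that $\E[e^{(Y^2+\eta^2)/8}]=O(1)$ under the alternative. If $Y_*$ has density proportional to $f(sy)e^{-y^2/2}$, then
\[
J_{nk}/\kappa_n^k\to\E[\psi'(sY_*)^k]>0,\qquad d\,e_{n1}/\kappa_n\to\E[\psi'(sY_*)],\qquad f_{n2}\to1 .
\]
For $s=0$, this proves (i). For $s>0$, \eqref{IBPg} and \eqref{arg} give
\begin{equation}\label{mulim}
\frac{\mu}{s_n\sin\delta_n}=V\,\E\Big[\frac{d-\eta^2}{d-1}\,\psi'(\kappa_nX'\theta_n)\,\Big|\,U\Big].
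\end{equation}
As a function of $Y$, the right-hand side converges locally uniformly to $m$. It is bounded in $L^4$ by Jensen's inequality. Also, $Y$ converges in law to $Y_\infty$ and $V\to1$ in probability. Since $m$ is continuous and not identically zero, $r_n\to r$ and $\sigma_n\asymp\sigma_n^*$. Proposition \ref{propFisher} gives \eqref{A}, and Theorem \ref{thEnv} gives both powers.

If $r=1$, then $m$ is a constant $c$. If moreover $\cos\delta\ne0$, then $\E[(f'-cf)(x+sN\sin\delta)]=0$ for all real $x$. This forces $f'=cf$, directly if $\sin\delta=0$, and otherwise by uniqueness of two-sided Laplace transforms. Finally, $c=\psi'(0)=1$.

(iii) Let $c=\psi'(+\infty)$. For $j=0,1,2$, let $\pi_j$ be the law with density proportional to $f(\kappa_nu)(1-u^2)^{(d-2)/2+j}$. For constant $f$, these laws would give $\{u\ge d^{-1/2}\}$ a mass bounded away from zero. Monotonicity of $f$ therefore gives $\pi_j(\kappa_nu\le K)\le Cf(K)/f(s_n)\to0$ for every $K$. By bounded convergence,
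\[
d\,e_{n1}\sim c\kappa_nf_{n2},\qquad J_{n2}\sim c^2\kappa_n^2f_{n2},\qquad J_{n4}\sim c^4\kappa_n^4f_{n4},\qquad \E[\varphi(U_*)V_*^4]\sim c\kappa_nf_{n4}.
\]
Thus $\mathcal E_n\to1$. Taking $h=1-u^2$ in \eqref{IBP} gives $\E[\varphi(U_*)V_*^4]\le(d+2)f_{n2}$, so $f_{n4}/f_{n2}^2\le(1+o(1))/e_{n1}$. Trivially, $f_{n4}/f_{n2}^2\le1/f_{n2}$. Since $e_{n1}+f_{n2}\ge1-2\pi_0(u<0)\to1$, we get $J_{n4}/J_{n2}^2=O(1)$.
\end{proof}

The proof of Theorem \ref{thKnown} uses the following elementary expansion.

\begin{lemma}\label{lemTilt}
Suppose that, under $G_n$, $Y=\sqrt d\,U$ is asymptotically standard normal and $\E[e^{Y^2/8}]=O(1)$. Let $d\tilde G_n/dG_n$ be proportional to $\exp\{\eps_nk_n(Y)\}$, where $\eps_n=O(n^{-1/2})$ and $|k_n(y)|\le C(1+y^2)$. Under $G_n^{\otimes n}$, the sum $\sum_i\log(d\tilde G_n/dG_n)(U_i)$ is $\oP(1)$ if $n\eps_n^2\to0$. If $k_n$ converges locally uniformly to a continuous function $k$, it equals
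\[
\eps_n\sum_i\{k(Y_i)-\E k(Y)\}-\tfrac12n\eps_n^2\Var\,k(N)+\oP(1),
\]
with the expectation taken under $G_n$, and the two product laws are mutually contiguous.
\end{lemma}

\begin{proof}
Under $G_n$, the exponential moment bound gives $\log\E e^{\eps_nk_n(Y)}=\eps_n\E k_n(Y)+\frac12\eps_n^2\Var\,k_n(Y)+O(|\eps_n|^3)$, with $\Var\,k_n(Y)=O(1)$. This proves the first claim. In the second case, it also gives $\E(k_n(Y)-k(Y))^2\to0$, which proves the expansion. Contiguity follows from Lyapunov's theorem and Le Cam's first lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thKnown}]
Theorem \ref{thWat} applies, by Theorem \ref{thAng}(i). Let $G_\kappa$ now be the law of $U$ under $\Prob^{(n)}_{\theta_0,\kappa}$. It satisfies the assumptions of Lemma \ref{lemTilt} when $\kappa=o(\sqrt d)$. We may assume that $\delta_n>0$. Put $\beta=s_n^2\sin^2\delta_n$ and $z=s_nY\cos\delta_n$, so that $\beta\to0$ and $n\beta\sim\sigma_n^*\sqrt{2d}$. By \eqref{arg}, $d\bar F_n/dG_0$ is proportional to $\exp\{\psi(z)+B(z,V^2)\}$, where, for $t\in[0,1]$,
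\[
e^{B(z,t)}=\int\frac{f(z+y\sqrt{\beta t})}{f(z)}\,d\gamma(y)
=1+\beta t\int_0^1(1-x)\int y^2\,\frac{f''(z+xy\sqrt{\beta t})}{f(z)}\,d\gamma(y)\,dx .
\]
We have $|f^{(j)}(z+x)|\le Cf(z)e^{C|x|}$ for $j\le4$. Differentiating the first expression and using $\int y\,d\gamma=0$ gives $\partial_tB=O(\beta)$. Differentiating the second gives, for $j=1,2$, that $\partial_z^jB=O(\beta)$ uniformly, and that $\partial_z^jB(z,1)=\beta\{\Psi^{(j)}(z)/2+o(1)\}$ locally uniformly in $z$. With $a=\partial_zB(0,1)=O(\beta)$, it follows that
\begin{equation}\label{Bexp}
B(z,V^2)=B(0,1)+az+O\big(\beta(s_n^2+1/d)Y^2\big).
\end{equation}

(i) Let $\eps_n=s_n(1-\cos\delta_n)=\lambda_n/\sqrt n$, so that $\beta\le2s_n\eps_n$. By \eqref{Bexp}, $\log(d\bar F_n/dG_{\kappa_n})$ is a constant plus $\eps_n\{-Y+O(s_n(1+Y^2))\}$. Apply Lemma \ref{lemTilt} with $k(y)=-y$, and then Theorem \ref{thWat}. Joint normality holds because $Z_n$ is a function of the $U_i$ and $\Wt$ is asymptotically standard normal given the $U_i$.

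(ii) We may assume that $\sigma_n^*=O(1)$. Let $\kappa_n'=(1+a)\kappa_n\cos\delta_n\ge0$. We have
\begin{equation}\label{psia}
\psi((1+a)z)-\psi(z)=az\psi'(z)+O(a^2z^2)=az+O(\beta z^2).
\end{equation}
So $\log(d\bar F_n/dG_{\kappa_n'})$ is a constant plus $O(\eps_nY^2)$, now with $\eps_n=\beta(s_n^2+1/d)$. Since $n\eps_n^2=O((\kappa_n^2+1)^2/(nd))\to0$, Lemma \ref{lemTilt} shows that the total variation distance between $\bar\Prob_n$ and $\Prob^{(n)}_{\theta_0,\kappa_n'}$ tends to zero. Conclude as for Theorem \ref{thFvML}.

(iii) Here $\kappa_n\to\infty$. Let $\eps_n=\beta s_n^2\cos^2\delta_n$, so that $n\eps_n^2\to2\sigma^2\xi\cos^4\delta$ and $\beta/d=o(\eps_n)$. Keep the quadratic terms in \eqref{Bexp} and \eqref{psia}. Their coefficients are $\beta\Psi''(0)/4+o(\beta)$ and $\beta\Psi'(0)\psi''(0)/2+o(\beta)$. Lemma \ref{lemTilt} thus applies to $d\bar F_n/dG_{\kappa_n'}$, with $k(y)=c_fy^2$. With expectations taken under $G_{\kappa_n'}$, define
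\[
M_n=\frac1{\sqrt{2n}}\sum_i(Y_i^2-\E Y^2),\qquad K_n=\frac1{\sqrt n}\sum_i\big(\one[U_i>0]-\E\,\one[U>0]\big).
\]
By Theorem \ref{thWat} and Le Cam's third lemma, under the alternative $K_n$ is tight, and $(\Wt,M_n)$ is asymptotically normal with identity covariance and mean $(\sigma,b)$, where $b=2c_f\sigma\sqrt\xi\cos^2\delta$. For fixed $K$, consider the test that rejects when
\[
\sigma\Wt+bM_n>z_\alpha\sqrt{\sigma^2+b^2}\qquad\text{and}\qquad|K_n|\le K .
\]
Its limiting power tends to $\Phi(\sqrt{\sigma^2+b^2}-z_\alpha)$ as $K\to\infty$.

To check the level, write an arbitrary sequence of null concentrations as $\kappa_n'+x_n\sqrt{d/n}$. Note that $\kappa_n'\sqrt{n/d}\to\infty$, since $ns_n^2\ge n\beta\to\infty$. If $x_n\to x\in\mathbb R$, Lemma \ref{lemTilt} applies with $\eps_n=n^{-1/2}$ and $k(y)=xy$. As $N$ and $N^2$ are uncorrelated, $(\Wt,M_n)$ remains asymptotically standard normal, and the rejection probability is at most $\alpha+o(1)$. In this case $K_n$ converges in law to $\mathcal N(x/\sqrt{2\pi},1/4)$. Since $f$ is nondecreasing, $G_\kappa(U>0)$ is nondecreasing in $\kappa$. Hence, if $|x_n|\to\infty$, then $|K_n|\to\infty$ in probability and the rejection probability tends to zero.
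\end{proof}

\section{Technical proofs for Section \ref{secAd}}

\begin{proof}[Proof of \eqref{Tweedie}]
Let $v_*=v\cos\delta_n-\theta_0\sin\delta_n$, and let $e$ be a unit vector orthogonal to $\theta_0$ and $v$. Rotations in the plane of $v_*$ and $e$ fix $\theta_n$, hence preserve $\E[h(Y)X'e]$. Differentiating with respect to the angle gives
\[
\E[h(Y)X'v_*]=-\sqrt d\,\sin\delta_n\,\E[h'(Y)(X'e)^2].
\]
Averaging over an orthonormal basis of $\{\theta_0,v\}^\perp$ replaces $(X'e)^2$ by $V^2(1-\eta^2/d)/(d-1)$. It remains to substitute $\sqrt d\,X'v_*=V\eta\cos\delta_n-Y\sin\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAdapt}]
The level follows from Lemma \ref{lemCLT}. For optimality, we check the condition of Theorem \ref{thEnv}(iii). Let $\mu^*=\mu\cot\delta_n$. Let $\|\cdot\|$ and $\|\cdot\|_n$ be the $L^2$ norms under $\bar F_n$ and under the empirical law of the $U_i$. By \eqref{d2}, for $h\in\mathcal K_n$, the last term in \eqref{Tweedie} is at most $CR^2\sqrt{D_n}/d=o(R^2/\sqrt n)$ in absolute value. Hence, uniformly over $\mathcal K_n$,
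\[
\E\hat C(h)=\|Vh-\mu^*\|^2-\|\mu^*\|^2+o(R^2/\sqrt n).
\]
As functions of $Y$, the summands of $\hat C(h)$ and the functions $V^2(h-\tilde h)^2$, for $h,\tilde h\in\mathcal K_n$, have total variation $O(R^5)$. The Kolmogorov distance between the empirical and true laws of $Y$ is $\OP(n^{-1/2})$. So the empirical means of these functions differ from their expectations by $\OP(R^5/\sqrt n)$, uniformly.

Suppose that there are deterministic $h_n\in\mathcal K_n$ such that
\begin{equation}\label{approx}
\|Vh_n-\mu^*\|\le o(1)\|\mu^*\| .
\end{equation}
From $\hat C(\hat h)\le\hat C(h_n)$, we get $\|V(\hat h-h_n)\|_n^2\le o(1)\|\mu^*\|^2+\OP(R^5/\sqrt n)$. Markov's inequality gives $\|Vh_n-\mu^*\|_n\le\oP(1)\|\mu^*\|$, and \eqref{cond} gives $\|\mu^*\|_n=\|\mu^*\|(1+\oP(1))$. Therefore
\begin{equation}\label{close}
\|V\hat h-\mu^*\|_n\le\oP(1)\big(\|\mu^*\|_n+R^{-1}\big).
\end{equation}
On the event \eqref{trig}, we have $R^{-1}\le\|V\hat h\|_n$, so \eqref{close} implies $\|V\hat h-\mu^*\|_n\le\oP(1)\|V\hat h\|_n$. On that event, the squared cosine between $\hat w$ and $(\mu(U_i))$ is thus $1+\oP(1)$.

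Assume that $r_n\to1$. The weights $V_i$ are then optimal too, so we need only prove \eqref{approx} along subsequences on which \eqref{trig} has probability bounded away from zero. Along these, $\Prob(|Y|>R)=O(1/n)$ and $\E V^2\ge1/2-o(1)$. Since $r_n\to1$, there are constants $a_n$ with $\|\mu^*-a_nV\|\le o(1)\|\mu^*\|$ and $|a_n|\asymp\|\mu^*\|$. Let $0\le\chi\le1$ be a smooth cutoff, equal to one on $[-R,R]$ and supported in $[-R-1,R+1]$, with first two derivatives bounded uniformly in $n$. Taking $h=\chi$ in \eqref{Tweedie} gives $a_n(\E V^2+o(1))=O(R)$. Thus $h_n=a_n\chi$ belongs to $\mathcal K_n$ for large $n$, and it satisfies \eqref{approx}.

Consider finally the setting of Theorem \ref{thAng}(ii). If $\delta=\pi/2$, then $m$ is constant and $r_n\to1$. Otherwise, by \eqref{mulim}, $\mu^*$ is bounded in $L^4$ and converges locally uniformly to $s\cos\delta\cdot m$, which is a nonzero element of $L^2$ of the law of $Y_\infty$. Smooth compactly supported functions are dense in this space, and each of them belongs to $\mathcal K_n$ for large $n$. A diagonal argument gives \eqref{approx}, with $\|\mu^*\|$ bounded away from zero. Since $\E[e^{Y^2/8}]=O(1)$, the first two conditions in \eqref{trig} hold with probability tending to one. By \eqref{close}, so does the third.
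\end{proof}

\end{document}
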